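\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ps}{p_c^{\mathrm{site}}}
\newcommand{\pb}{p_c^{\mathrm{bond}}}

\title{Site Percolation on Transitive Graphs of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every infinite connected vertex-transitive graph of degree $d$ and superlinear growth has site percolation threshold at most $C/\sqrt d$, where $C$ is an absolute constant. This is best possible up to the value of $C$. It settles the site counterpart of a conjecture of Easo and Hutchcroft on bond percolation, which was recently proved by Hartarsky, Severo and Teixeira. For site percolation, the best general upper bound was an absolute constant smaller than one. The result follows from an isoperimetric criterion for arbitrary regular graphs. We also show that, without any assumption on the degrees, no sublinear vertex-isoperimetric inequality forces the site threshold to be smaller than one.
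\end{abstract}

\section{Introduction and Main Results}\label{intro}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph, and let $p\in[0,1]$. In \emph{site percolation}, every vertex is kept independently with probability $p$, and we write $V_p$ for the set of kept vertices. The threshold $\ps(G)$ is the infimum of the values of $p$ for which $G[V_p]$ has an infinite component with positive probability. Keeping edges instead of vertices gives \emph{bond percolation}, with threshold $\pb(G)$.

Percolation goes back to Broadbent and Hammersley \cite{BH}. Its systematic study on (vertex-)transitive graphs was proposed by Benjamini and Schramm \cite{BS}. Write $\beta(r)$ for the number of vertices in a ball of radius $r$ in such a graph. The graph has \emph{superlinear growth} if $\beta(r)/r$ is unbounded. Otherwise it is essentially one-dimensional, and both thresholds equal one. Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY} proved that superlinear growth makes both thresholds smaller than one. For a graph of degree $d$ one always has $\frac1{d-1}\le\pb\le\ps$, and it is natural to ask for upper bounds that also depend on the degree alone.

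For bond percolation this question is now answered. A uniform bound $\pb\le1-\epsilon$, with an absolute constant $\epsilon>0$, was proved by Panagiotis and Severo \cite{PS} for Cayley graphs, and by Easo, Severo and Tassion \cite{EST} for transitive graphs, in both cases of superlinear growth. Easo and Hutchcroft \cite[Conjecture 7.3]{EH} conjectured that in fact $\pb\le C/d$. This was recently confirmed by Hartarsky, Severo and Teixeira \cite[Theorem 1.7]{HST}, as a consequence of their theorem that a weighted edge-isoperimetric inequality implies bond percolation.

Much less is known for site percolation. The threshold has order $1/d$ for particular families, such as high-dimensional lattices \cite{Kesten}. In general, the bound $\ps\le1-\epsilon$ is due to Panagiotis and Severo \cite{PS} for Cayley graphs and to Bassil \cite{Bassil} for transitive graphs. The comparison $\ps\le1-(1-\pb)^{d-1}$ of Grimmett and Stacey \cite{GS} also turns the bound $C/d$ into nothing better than a constant. To our knowledge, it was open even whether $\ps$ must tend to zero as the degree tends to infinity.

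In this paper we show that it must, and we determine the optimal rate, which is $d^{-1/2}$ (Theorems \ref{transitive} and \ref{tight}). We begin with a sufficient condition that does not require any symmetry. For a set of vertices $S$, let $\partial S$ be the set of edges with exactly one end in $S$.

\begin{theorem}\label{general}
For all $a,\alpha\in(0,1]$ there is a constant $C=C(a,\alpha)$ with the following property. Let $G=(V,E)$ be an infinite connected $d$-regular graph, and suppose that there are weights $\mu\colon E\to[0,\infty)$ such that:
\begin{enumerate}[(P\arabic*)]
\item for every $v\in V$, $\sum_{e\ni v}\mu(e)\le1$;\label{P1}
\item for every finite $S\subseteq V$ with $|S|\ge d/16$, $\mu(\partial S)\ge ad\left(|S|/d\right)^{\alpha}$.\label{P2}
\end{enumerate}
Then $\ps(G)\le C/\sqrt d$.
\end{theorem}

For $\mu\equiv1/d$ the assumption is an ordinary edge-isoperimetric inequality. Non-uniform weights are needed when most edges are of no use for travelling far, for instance when they lie inside disjoint cliques. We show that suitable weights exist on every transitive graph of superlinear growth, and thereby obtain our main result.

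\begin{theorem}\label{transitive}
There is an absolute constant $C$ such that every infinite connected transitive graph $G$ of degree $d$ and superlinear growth satisfies
\[
\ps(G)\le \frac{C}{\sqrt d}.
\]
\end{theorem}

No unimodularity is assumed, and the proof does not use the structure theory of groups of polynomial growth. In contrast with bond percolation, $\sqrt d$ cannot be replaced by $d$, or by any function of larger order than $\sqrt d$.

\begin{theorem}\label{tight}
For every $d\ge4$ there is a Cayley graph $G$ of degree $d$ and quadratic growth with $\ps(G)\ge\frac{1}{4\sqrt d}$.
\end{theorem}

The example consists of cliques joined by perfect matchings, so that two vertices must be kept in order to leave a clique. This obstruction is familiar from the work of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK}. They showed that a $k$-connected graph on $n$ vertices typically stays connected under site percolation with $p\ge C\sqrt{(\log n)/k}$. The factor $\log n$ there excludes all local failures, which is impossible in an infinite graph.

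Our last result shows that for site percolation, isoperimetry alone cannot replace the assumptions of Theorem \ref{general}. Let $N(S)$ denote the external neighbourhood of $S$. Benjamini and Schramm \cite{BS} proved that $|N(S)|\ge c|S|$ for all finite $S$ implies $\ps<1$, and asked whether isoperimetric dimension greater than one is enough. If the degrees are unrestricted, it is not.

\begin{theorem}\label{unbounded}
For every function $\varphi\colon\mathbb N\to[0,\infty)$ with $\varphi(n)=o(n)$, there is an infinite connected locally finite graph $G$ such that $|N(S)|\ge\varphi(|S|)$ for every finite non-empty $S$, and $\ps(G)=1$.
\end{theorem}

The proof of Theorem \ref{general} shares some features with the approach of Diskin, Krivelevich and Markbreit \cite{DKM} to the giant component in site percolation on finite regular graphs. They follow an explored set through its neighbourhood, and call a vertex good if most of its neighbours are not yet covered. They then show that large components lie close to every vertex, and merge them by sprinkling along short paths. Their argument uses nearly perfect expansion of small sets and union bounds over the whole graph, and we have neither. Our proof uses two new ingredients. The first (Lemma \ref{hitting}) replaces a round of percolation by a deterministic dominating set whose vertices fail independently with a small probability. The second (Lemma \ref{routes}) uses good and bad vertices to attach the whole graph to two such sets without relying too much on any one vertex.

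Section \ref{pre} contains notation and three general lemmas. We prove Theorem \ref{general} in Section \ref{Pgeneral}, and deduce Theorem \ref{transitive} in Section \ref{Ptransitive}. The constructions for Theorems \ref{tight} and \ref{unbounded} are given in Section \ref{Pconstructions}. We end with an open problem in Section \ref{discussion}.

\section{Preliminaries}\label{pre}

We write $N(v)$ for the set of neighbours of $v$, and $B(v,r)$ for the ball of radius $r$ around $v$. The weight of a set is the sum of the weights of its elements. For a countable set $X$, the random set $X_p$ contains each element of $X$ independently with probability $p$. A real function $f$ on the subsets of $X$ is \emph{local} if $f(M)$ depends only on $M\cap K$, for some fixed finite set $K$. It is \emph{increasing} if $M\subseteq M'$ implies $f(M)\le f(M')$. Logarithms are natural.

\subsection{Auxiliary Lemmas}

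We use two standard tools from \cite{AS}. The first is Chernoff's bound.

\begin{claim}\label{chernoff}
If $X$ is a binomial random variable, then $\PP(X\le\EE X/2)\le e^{-\EE X/8}$.
\end{claim}

The second is the Lov\'asz Local Lemma, together with the conditional estimate established in its usual proof \cite[Lemma 5.1.1]{AS}.

\begin{claim}\label{lll}
Let $x\in(0,1)$. Let $(B_i)$ be finitely many events, each of probability at most $x(1-x)^D$ and mutually independent of all but at most $D$ of the others. Then with positive probability none of them occurs. Moreover, $\PP\big(B_i\mid\bigcap_{j\in J}\overline{B_j}\big)\le x$ whenever $i\notin J$.
\end{claim}

\subsection{Two Comparison Lemmas}

In an infinite $d$-regular graph, $V_p$ misses some neighbourhoods entirely whenever $p<1$. The next lemma nevertheless allows us to work with a set that meets every neighbourhood many times. The price is that each vertex of this set is deleted independently with a small probability $\eta$, and that we have no upper bound on the local density of the set.

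\begin{lemma}\label{hitting}
Let $\eta\in(0,1)$, let $d$ be sufficiently large in terms of $\eta$, and put $\ell=\lceil\sqrt d\,\rceil$ and $q=\frac{8\ell}{\eta d}$. Let $(U_i)$ be subsets of a countable set $V$ with $d/2\le|U_i|\le d$, such that every element lies in $U_i$ for at most $d$ indices $i$. Then for every increasing local function $f$ there is a deterministic set $Z\subseteq V$ such that $|Z\cap U_i|\ge\ell$ for all $i$, and
\[
\EE f(Z_{1-\eta})\le\EE f(V_{2q}).
\]
\end{lemma}

\begin{proof}
Let $K$ be a finite set on which $f$ depends. We may add $V\setminus K$ to $Z$ at the end, so it suffices to treat the finitely many sets $U_i$ that meet $K$. We may therefore assume that $V$ is finite.

Independently colour every element red with probability $(1-\eta)q$ and blue with probability $\eta q$, and leave it uncoloured otherwise. Let $Z$ be the set of coloured elements. Let $B_i$ be the event that $|Z\cap U_i|<\ell$, and let $\mathcal E$ be the event that no $B_i$ occurs.

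Fix $v\in V$, and let $\PP'$ be the measure obtained by specifying which elements of $V\setminus\{v\}$ are red. Under $\PP'$ the elements are still independent, and each is coloured with probability at least $\eta q$. Since $\eta qd/2=4\ell$, Claim \ref{chernoff} gives $\PP'(B_i)\le e^{-\ell/2}\le\frac1{4d^2}$. Thus Claim \ref{lll} applies with $D=d^2$ and $x=\frac1{2d^2}$. Let $\mathcal E_v$ be the event that no $B_i$ with $v\notin U_i$ occurs. Then $\PP'(\mathcal E\mid\mathcal E_v)\ge1-dx\ge\frac12$. As $\mathcal E_v$ is independent of the colour of $v$,
\[
\PP'(v\text{ is red}\mid\mathcal E)\le\frac{q\,\PP'(\mathcal E_v)}{\PP'(\mathcal E)}\le2q.
\]
By revealing the elements one at a time, we conclude that conditionally on $\mathcal E$ the red set is stochastically dominated by $V_{2q}$. On the other hand, $\mathcal E$ depends only on $Z$, so given $\mathcal E$ and $Z$ the red set is distributed as $Z_{1-\eta}$. Hence the required inequality holds on average over the sets $Z$ satisfying $\mathcal E$, and therefore for one of them.
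\end{proof}

We will also need to simulate independently chosen short paths by independently chosen vertices. The following lemma is in the spirit of the domination theorem of Liggett, Schonmann and Stacey \cite{LSS}, but its bound depends only on the total rate of the paths through a vertex, and not on their number.

\begin{lemma}\label{sequences}
Let $X$ be a countable set, and let $\rho_x\in(0,1)$ for $x\in X$. Consider a family of finite sequences of distinct elements of $X$, with every element appearing in finitely many of them. Let each sequence $b$ be active independently with probability $1-e^{-\lambda_b}$, and let $M$ be the set of elements of active sequences. For $x\in b$, let $\rho(b,x)$ be the product of $\rho_{x'}$ over all $x'$ preceding $x$ in $b$, and put
\[
\kappa_x=\sum_{b\ni x}\frac{\lambda_b}{\rho(b,x)}.
\]
Let $M'$ contain each $x$ independently with probability $1-(1-\rho_x)e^{-\kappa_x}$. Then $\EE f(M)\le\EE f(M')$ for every increasing local function $f$.
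\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $M_s$ be the union of the following three sets, with all choices independent. The first, $O$, contains each $x$ with probability $\rho_x$. The second contains each $x$ with probability $1-e^{-s\kappa_x}$. The third is formed by taking each sequence $b$ with probability $1-e^{-(1-s)\lambda_b}$. Then $\EE f(M)\le\EE f(M_0)$, and $M_1$ is distributed as $M'$. Writing $I_x=\EE[f(M_s\cup\{x\})-f(M_s)]$, we have
\begin{equation}\label{derivative}
\frac{\mathrm d}{\mathrm ds}\EE f(M_s)=\sum_x\kappa_xI_x-\sum_b\lambda_b\,\EE[f(M_s\cup b)-f(M_s)],
\end{equation}
where only finitely many terms are non-zero.

Let $b_{<x}$ be the set of elements preceding $x$ in $b$, and put
\[
D_{b,x}=f(M_s\cup b_{<x}\cup\{x\})-f(M_s\cup b_{<x}).
\]
The event $\{b_{<x}\subseteq O\}$ has probability $\rho(b,x)$ and is independent of $D_{b,x}$. On this event, $D_{b,x}=f(M_s\cup\{x\})-f(M_s)$. Since $f$ is increasing, it follows that $\rho(b,x)\,\EE D_{b,x}\le I_x$. As $f(M_s\cup b)-f(M_s)=\sum_{x\in b}D_{b,x}$, the second sum in \eqref{derivative} is at most the first. Hence $\EE f(M_0)\le\EE f(M_1)$.
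\end{proof}

\subsection{Percolation on Weighted Graphs}

The next lemma is a variant of the theorem of Hartarsky, Severo and Teixeira \cite{HST} that weighted isoperimetry implies percolation, and we claim no novelty for it. Since our assumption measures small and large sets differently, we include a proof. It compares percolation with a random contraction process, as in Karger's method for counting cuts \cite{KS}. To distinguish the weighted graph from $G$, we call its vertices \emph{nodes} and its edges \emph{bonds}.

\begin{lemma}\label{weighted}
For all $c,\alpha\in(0,1]$ there is $T=T(c,\alpha)\ge1$ with the following property. Let $H$ be a locally finite multigraph on a countably infinite set $W$, with bond weights $w(b)>0$ and node masses $m(z)>0$. Suppose that every finite $K\subseteq W$ satisfies
\begin{equation}\label{iso}
w(\partial K)\ge
\begin{cases}
c|K|&\text{if }m(K)<1,\\
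c\,m(K)^\alpha&\text{if }m(K)\ge1.
\end{cases}
\end{equation}
Let each bond $b$ be active independently with probability $1-e^{-Tw(b)}$. Then every node lies in an infinite component of active bonds with probability at least $1/2$.
\end{lemma}

\begin{proof}
Put $J=2\sum_{j\ge0}(c2^{j\alpha})^{-1/2}$ and $T=64J^2$, and note that $T\ge2/c$. Fix a node $o$ and a finite set $\Lambda\ni o$. It suffices to show that the active component of $o$ lies inside $\Lambda$ with probability at most $1/2$. Contract $W\setminus\Lambda$ to a single node $*$. A \emph{cut} is a set $A$ with $o\in A\subseteq\Lambda$, and its two \emph{sides} are $A$ and its complement. A cut is \emph{closed} if no bond of $\partial A$ is active.

Let $K\subseteq\Lambda\setminus\{o\}$ lie within one side of a cut $A$. Call the bonds of $\partial K\setminus\partial A$ \emph{inner}, and put
\[
x(K)=w(\partial K\cap\partial A),\qquad y(K)=w(\partial K\setminus\partial A).
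\]
We say that $A$ is \emph{stable} if every such $K$ with $x(K)>y(K)$ has an active inner bond. Moving $K$ to the other side changes $w(\partial A)$ by $y(K)-x(K)$, and the only bonds it adds to $\partial A$ are the inner ones. Hence a closed cut of minimum weight is stable. If the active component of $o$ lies inside $\Lambda$, then a closed cut exists. Since stability depends only on the bonds outside $\partial A$, the probability of this event is at most
\begin{equation}\label{peierls}
\sum_Ae^{-Tw(\partial A)}\,\PP(A\text{ is stable}).
\end{equation}

Consider the following process. Start with the partition of $\Lambda\cup\{*\}$ into singletons, and call a part \emph{free} if it contains neither $o$ nor $*$. While a free part exists, select one as follows, breaking ties by a fixed order. If some free part has mass less than $1$, select such a part with the fewest nodes. Otherwise select a free part of least mass. Having selected $K$, choose $b\in\partial K$ with probability $w(b)/w(\partial K)$, and merge the two parts joined by $b$. The process ends with two parts. Let $Q(A)$ be the probability that the final part of $o$ is $A$, so that $\sum_AQ(A)=1$.

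Fix a cut $A$. A \emph{history} is a possible complete sequence of choices $(b_i)$ that avoids $\partial A$. These are exactly the sequences that produce $A$. For a history with selected parts $(K_i)$, write $x_i=x(K_i)$, $y_i=y(K_i)$ and $s_i=x_i+y_i\ge c$. Then
\[
Q(A)=\sum_{\text{histories}}\ \prod_i\frac{w(b_i)}{s_i}.
\]
We claim that
\[
\mathbf 1[A\text{ is stable}]\le\sum_{\text{histories}}\ \prod_{i:\,x_i\le y_i}\frac{w(b_i)}{y_i}\prod_{i:\,x_i>y_i}\mathbf 1[b_i\text{ is active}].
\]
Indeed, if $A$ is stable, then after any incomplete sequence of choices avoiding $\partial A$, the factors of the inner bonds available at the next step sum to at least $1$. The claim follows by induction on the number of steps. The bonds of a history are distinct, so taking expectations gives
\[
\PP(A\text{ is stable})\le\sum_{\text{histories}}\ \prod_i\frac{w(b_i)}{s_i}\,\theta_i,
\qquad\text{where}\quad
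\theta_i=\begin{cases}s_i/y_i&\text{if }x_i\le y_i,\\ Ts_i&\text{if }x_i>y_i.\end{cases}
\]
In the first case $\log\theta_i\le x_i/y_i\le2x_i/s_i$. In the second case $\log\theta_i\le\sqrt{Ts_i}\le(2x_i/s_i)\sqrt{Ts_i}$. As $Ts_i\ge1$, in both cases $\log\theta_i\le2\sqrt T\,x_is_i^{-1/2}$.

Now fix a node, and list in order the selected parts that contain it. By the selection rule, among those of mass less than $1$, each has at least twice as many nodes as the previous one. Among the others, each has at least twice the mass of the previous one. By \eqref{iso}, the sum of $s_i^{-1/2}$ over the list is therefore at most $J$. Applying this to both ends of every bond of $\partial A$ yields $\sum_ix_is_i^{-1/2}\le2Jw(\partial A)$. Consequently,
\[
\PP(A\text{ is stable})\le Q(A)\,e^{4J\sqrt T\,w(\partial A)}=Q(A)\,e^{Tw(\partial A)/2}.
\]
Since $w(\partial A)\ge c$ for every cut, \eqref{peierls} is at most $e^{-Tc/2}\le1/2$.
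\end{proof}

\section{Proof of Theorem \ref{general}}\label{Pgeneral}

Let $G$ and $\mu$ be as in Theorem \ref{general}. Put $c=a/64$, let $T=T(c,\alpha)$ be given by Lemma \ref{weighted}, and set
\[
\eta=\tfrac12e^{-672T},\qquad \ell=\lceil\sqrt d\,\rceil,\qquad q=\frac{8\ell}{\eta d},\qquad p_0=\frac{200T}{\sqrt d},\qquad p=4q+p_0.
\]
Both $T$ and $\eta$ depend only on $a$ and $\alpha$, so $p\le C/\sqrt d$ for some $C=C(a,\alpha)$. The theorem is trivial when $C\ge\sqrt d$. By increasing $C$, we may thus assume that $d$ is large enough for Lemma \ref{hitting} to apply, and that $p<1$.

Fix $o\in V$. For $n\ge3$, let $\mathcal A_n$ be the family of vertex sets that contain a path inside $B(o,n)$ from $B(o,3)$ to a vertex at distance $n$ from $o$. Its indicator is increasing and local. We will show that
\begin{equation}\label{goal}
\PP(V_p\in\mathcal A_n)\ge1/2\qquad\text{for every }n\ge3.
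\end{equation}
Letting $n\to\infty$ then gives an infinite component with probability at least $1/2$. From now on $n$ is fixed.

The plan is as follows. We expose $V_p$ in three rounds, with probabilities $2q$, $2q$ and $p_0$. By Lemma \ref{hitting}, the first two rounds can be replaced by a deterministic set $Y$ whose vertices survive with probability $1-\eta$. We choose a set of nodes $W\subseteq Y$, and join every vertex of $G$ to $W$ by a short random route inside $Y$. Pairs of routes form the bonds of a weighted graph on $W$, which satisfies \eqref{iso} and therefore percolates. A bond needs at most two vertices from the third round, and this is where $\sqrt d$ appears.

\subsection{Good and bad vertices}

Let $V_{2q}$, $V'_{2q}$ and $V_{p_0}$ be independent random subsets of $V$ with the indicated probabilities. Their union is stochastically dominated by $V_p$. Apply Lemma \ref{hitting} to the sets $(N(y))_{y\in V}$ and the function $f(M)=\PP(M\cup V'_{2q}\cup V_{p_0}\in\mathcal A_n)$. We obtain a set $Z$ in which every vertex of $G$ has at least $\ell$ neighbours, and for which
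\begin{equation}\label{first}
\PP(V_p\in\mathcal A_n)\ge\PP(Z_{1-\eta}\cup V'_{2q}\cup V_{p_0}\in\mathcal A_n).
\end{equation}

We examine the vertices of $Z$ one by one, along an arbitrary enumeration. Every $u\in V$ keeps a list $\Gamma(u)$, which is initially empty, and $u$ is called \emph{full} once $|\Gamma(u)|=\ell$. When $z\in Z$ is examined, there are two cases.
\begin{itemize}
\item If at least $d/2$ neighbours of $z$ are not full, then $z$ is \emph{good}. We let $U_z$ be the set of these neighbours, and add $z$ to $\Gamma(u)$ for every $u\in U_z$.
\item Otherwise $z$ is \emph{bad}. We let $U_z$ be the set of its full neighbours, and change no list.
\end{itemize}
In both cases $U_z\subseteq N(z)$ and $|U_z|\ge d/2$. From now on, $\Gamma(u)$ denotes the final list. Thus $|\Gamma(u)|\le\ell$, with equality whenever $u\in U_z$ for a bad vertex $z$. We call $y\in V$ \emph{covered} if $\Gamma(y)\ne\emptyset$. An uncovered vertex is never full, so all of its neighbours in $Z$ are bad.

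Apply Lemma \ref{hitting} again, to the sets $U_z$ with $z$ bad and the function $f(M)=\PP(Z_{1-\eta}\cup M\cup V_{p_0}\in\mathcal A_n)$. We obtain a set $Z'$ with $|Z'\cap U_z|\ge\ell$ for every bad $z$, such that $V'_{2q}$ may be replaced by $Z'_{1-\eta}$ in \eqref{first}. Put $Y=Z\cup Z'$. The union of the independent sets $Z_{1-\eta}$ and $Z'_{1-\eta}$ dominates $Y_{1-\eta}$, and so
\begin{equation}\label{second}
\PP(V_p\in\mathcal A_n)\ge\PP(Y_{1-\eta}\cup V_{p_0}\in\mathcal A_n).
\end{equation}

\subsection{Every vertex has a short route to a node}

A \emph{route} from $y\in V$ is a sequence $(v_1,\dots,v_k)$ of vertices of $Y$, with $1\le k\le3$, such that $y,v_1,\dots,v_k$ is a walk in $G$. Its \emph{end} is $v_k$. Since a vertex of $Y$ fails with a constant probability, we must avoid sending too many routes through it.

\begin{lemma}\label{routes}
There are a set $W\subseteq Y$ containing all good vertices, and for every $y\in V$ a random route $R_y$ from $y$ with its end in $W$, such that:
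\begin{enumerate}[(a)]
\item if $y$ is covered, then $R_y$ consists of a single uniformly random vertex of $\Gamma(y)$;\label{ra}
\item if $z\in W$ is not good, then $\sum_y\PP(R_y\text{ ends at }z)\ge d$;\label{rb}
\item for every $v\in Y$, $\sum_y\PP(v\in R_y)\le5d$.\label{rc}
\end{enumerate}
\end{lemma}

\begin{proof}
For covered $y$, define $R_y$ by \ref{ra}. For uncovered $y$, let the first vertex of $R_y$ be a uniformly random element of $N(y)\cap Z$, which is bad. For a bad vertex $z$, let $t(z)$ be the expected number of routes that begin with $z$. Then $t(z)\le d/\ell$.

Examine the vertices $u\in Z'$ one by one. Consider the bad vertices $z$ with $u\in U_z$ that have not yet been assigned. If their values $t(z)$ sum to at least $d$, call $u$ a \emph{collector}, and assign to $u$ some of them whose values sum to a number in $[d,2d]$. Otherwise call $u$ a \emph{relay}. Let $W$ consist of the good vertices and the collectors.

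A route that begins with a bad vertex $z$ continues as follows. If $z$ was assigned to a collector $u$, the route is $(z,u)$. If $z$ was never assigned, choose $u\in U_z\cap Z'$ uniformly at random. If this $u$ is a collector, the route is again $(z,u)$. If it is a relay, the route is $(z,u,z')$, where $z'$ is chosen uniformly among the $\ell$ vertices of $\Gamma(u)$. Property \ref{rb} holds by the definition of a collector.

To prove \ref{rc}, we bound the expected number of routes that use a vertex in each of its possible roles. Recall that $\ell^2\ge d$.
\begin{itemize}
\item A bad vertex is used by at most $d/\ell$ routes.
\item A collector is used by at most $2d$ routes from assigned vertices. Each of its at most $d$ unassigned bad neighbours contributes at most $(d/\ell)/\ell\le1$ more, for a total of at most $3d$.
\item For a relay $u$, the values $t(z)$ of the unassigned bad vertices with $u\in U_z$ sum to less than $d$. Hence $u$ is used by at most $d/\ell$ routes.
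\item A good vertex is used by at most $d$ routes from covered vertices. Each of its at most $d$ neighbouring relays contributes at most $(d/\ell)/\ell\le1$ more, for a total of at most $2d$.
\end{itemize}
A vertex has at most one role as an element of $Z$ and at most one as an element of $Z'$, so \ref{rc} follows.
\end{proof}

\subsection{The graph of nodes expands}

Put $\nu(x,x)=1$ for $x\in V$, put $\nu(x,y)=\mu(xy)$ for $xy\in E$, and let $\nu=0$ on all other pairs. We define a weighted multigraph $H$ on $W$ with two kinds of bonds.
\begin{itemize}
\item For every $u\in V$ and every unordered pair of distinct $z,z'\in\Gamma(u)$, there is a \emph{short bond} between $z$ and $z'$, of weight $\frac1{d|\Gamma(u)|}$. Its \emph{old vertices} are $z$ and $z'$, and its \emph{new vertex} is $u$.
\item For every ordered pair $(x,y)$ and all possible values $R$ of $R_x$ and $R'$ of $R_y$, there is a \emph{long bond} between the ends of $R$ and $R'$, of weight
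\[
\frac1d\,\nu(x,y)\,\PP(R_x=R)\,\PP(R_y=R').
\]
Its old vertices are those of $R$ and $R'$, and its new vertices are $x$ and $y$.
\end{itemize}
We discard loops and bonds of weight zero. The old and new vertices of a bond together form a walk of length at most $7$ in $G$ between its two nodes. In particular, $H$ is locally finite. The set $W$ is infinite, because every vertex of $G$ is within distance $3$ of it. Give each node $z$ the mass
\[
m(z)=\frac8d\sum_y\PP(R_y\text{ ends at }z),
\]
which is positive by \ref{ra} and \ref{rb}.

\begin{lemma}\label{expands}
The weighted graph $H$ satisfies \eqref{iso} with $c=a/64$.
\end{lemma}

\begin{proof}
Let $K\subseteq W$ be finite. Put $g(y)=\PP(R_y\text{ ends in }K)$ and $S=\{y\in V:g(y)>1/2\}$. Then $\sum_yg(y)=d\,m(K)/8$.

Suppose first that $m(K)<1$. Then $|S|<d/4$, and by \ref{rb} every $z\in K$ is good. Hence $|U_z\setminus S|\ge d/4$ for every $z\in K$. Let $u\in U_z\setminus S$. By \ref{ra}, at least half of $\Gamma(u)$ lies outside $K$, so the short bonds with new vertex $u$ from $z$ to $W\setminus K$ have total weight at least $\frac1{2d}$. Summing over $u$ and $z$ gives $w(\partial K)\ge|K|/8$.

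Suppose now that $m(K)\ge1$. The long bonds give
\begin{equation}\label{long}
w(\partial K)\ge\frac1d\sum_{x,y}\nu(x,y)\,g(x)\big(1-g(y)\big).
\end{equation}
If $|S|<d\,m(K)/16$, then $\sum_{y\notin S}g(y)\ge d\,m(K)/16$, and the terms of \eqref{long} with $x=y\notin S$ contribute at least $m(K)/32$. Otherwise $|S|\ge d\,m(K)/16\ge d/16$. By \ref{P2}, the terms with $x\in S$ and $y\notin S$ then contribute at least
\[
\frac{\mu(\partial S)}{4d}\ge\frac a4\left(\frac{m(K)}{16}\right)^\alpha\ge\frac a{64}\,m(K)^\alpha.\qedhere
\]
\end{proof}

\subsection{Sprinkling supplies the bonds}

\begin{proof}[Proof of Theorem \ref{general}]
Let each bond $b$ of $H$ be active independently with probability $1-e^{-Tw(b)}$. Some node lies in $B(o,3)$, and by Lemmas \ref{weighted} and \ref{expands} it belongs to an infinite active component with probability at least $1/2$. On this event, the set of all old and new vertices of active bonds belongs to $\mathcal A_n$.

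We compare this set with $Y_{1-\eta}\cup V_{p_0}$ using Lemma \ref{sequences}. Let $X$ be the disjoint union of an old copy of $Y$ and a new copy of $V$. Put $\rho_x=1/2$ on the old copy and $\rho_x=d^{-1/2}$ on the new copy. To each bond $b$ associate the rate $\lambda_b=Tw(b)$ and a sequence that lists first its distinct old vertices, in the old copy, and then its distinct new vertices, in the new copy. There are at most six old vertices and at most two new ones.

Let $v$ be in the old copy. The short bonds with old vertex $v$ have total weight at most $1$. By \ref{P1}, $\sum_y\nu(x,y)\le2$ for every $x$. Together with \ref{rc}, this shows that the long bonds with old vertex $v$ have total weight at most $2\cdot\frac1d\cdot5d\cdot2=20$. Since $\rho(b,v)\ge2^{-5}$, we get $\kappa_v\le32\cdot21\,T=672T$, and so
\[
1-(1-\rho_v)e^{-\kappa_v}\le1-\eta.
\]

Let $v$ be in the new copy. The short bonds with new vertex $v$ have total weight at most $\frac{\ell-1}{2d}\le\frac1{2\sqrt d}$, and for them $\rho(b,v)=1/4$. The long bonds with new vertex $v$ have total weight at most $3/d$, and for them $\rho(b,v)\ge2^{-6}d^{-1/2}$. Thus $\kappa_v\le194T/\sqrt d$, and so
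\[
1-(1-\rho_v)e^{-\kappa_v}\le\rho_v+\kappa_v\le p_0.
\]

Apply Lemma \ref{sequences} to the indicator of the event that the projection of a subset of $X$ to $V$ belongs to $\mathcal A_n$. We obtain $\PP(Y_{1-\eta}\cup V_{p_0}\in\mathcal A_n)\ge1/2$. By \eqref{second}, this proves \eqref{goal}, and hence the theorem.
\end{proof}

\section{Proof of Theorem \ref{transitive}}\label{Ptransitive}

In this section $G$ is an infinite connected transitive graph of degree $d$ and superlinear growth. We construct weights satisfying \ref{P1} and \ref{P2} with absolute constants $a$ and $\alpha$. The first step is a growth estimate, proved by a ball-packing argument as in the work of Benjamini, Finucane and Tessera \cite{BFT}.

\begin{lemma}\label{growth}
For every integer $r\ge1$, $\beta(3r+1)\ge4\beta(r)$.
\end{lemma}

\begin{proof}
By transitivity and compactness, $G$ contains a two-way infinite geodesic $(\gamma_i)_{i\in\mathbb Z}$. If every vertex were within some fixed distance $k$ of it, then we would have $\beta(s)\le(2s+2k+1)\beta(k)$ for all $s$, contrary to superlinear growth. Hence some vertex $v$ is at distance exactly $2r+1$ from the geodesic, and we may assume that $\gamma_0$ is a closest point to $v$. The vertices $v$, $\gamma_0$, $\gamma_{2r+1}$ and $\gamma_{-2r-1}$ are at pairwise distance at least $2r+1$. The balls of radius $r$ around them are therefore disjoint, and they all lie in $B(\gamma_0,3r+1)$.
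\end{proof}

The next lemma is a weighted form of the inequality of Coulhon and Saloff-Coste \cite{CSC}. As in the version of that inequality for transitive graphs due to Tessera and Tointon \cite{TT}, a separate case deals with graphs that are far from unimodular.

\begin{lemma}\label{weights}
For every integer $r\ge1$ there are weights $\mu_r$ satisfying \ref{P1}, such that $\mu_r(\partial S)\ge\frac{|S|}{12r}$ whenever $|S|\le\beta(r)/2$.
\end{lemma}

\begin{proof}
A \emph{kernel} is a function $k\colon V\times V\to[0,\infty)$ that is invariant under automorphisms of $G$ and vanishes on pairs at distance greater than $1$. By transitivity, the sums $k^+=\sum_vk(u,v)$ and $k^-=\sum_vk(v,u)$ do not depend on $u$. We write $k(S,S^c)$ for the sum of $k(u,v)$ over $u\in S$ and $v\notin S$.

Suppose first that some kernel satisfies $k^+>(1+1/r)k^-$, and rescale it so that $k^+=1$. Then $k(S,S^c)\ge(k^+-k^-)|S|\ge\frac{|S|}{r+1}$ for every finite $S$. The weights $\mu_r(uv)=\frac12\big(k(u,v)+k(v,u)\big)$ are as required.

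Otherwise, by transposing, every kernel satisfies $k^-\le(1+1/r)k^+$. Define a random sequence $X_0=x,X_1,\dots,X_r$, with law $\PP_x$, as follows. Choose $y\in B(x,r)$ uniformly, follow a uniformly chosen geodesic from $x$ to $y$, and then stay at $y$. For $1\le i\le r$, put
\[
k_i(u,v)=\sum_x\PP_x(X_{i-1}=u,\ X_i=v).
\]
These are kernels, with $k_1^+=1$ and $k_{i+1}^+=k_i^-$. Hence all the numbers $k_i^+$ and $k_i^-$ are at most $(1+1/r)^r<3$, and the weights
\[
\mu_r(uv)=\frac1{6r}\sum_{i=1}^r\big(k_i(u,v)+k_i(v,u)\big)
\]
satisfy \ref{P1}. If $|S|\le\beta(r)/2$, then
\[
6r\,\mu_r(\partial S)\ge\sum_{i=1}^rk_i(S,S^c)\ge\sum_{x\in S}\PP_x(X_r\notin S)\ge\frac{|S|}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{transitive}]
For $j\ge0$, put $r_j=(3^{j+1}-1)/2$. Then $r_0=1$ and $r_{j+1}=3r_j+1$, so Lemma \ref{growth} gives $\beta(r_j)\ge4^jd$. The weights
\[
\mu=\frac1{10}\sum_{j\ge0}\left(\frac9{10}\right)^j\mu_{r_j}
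\]
satisfy \ref{P1}. Let $S$ be finite with $|S|\ge d/16$, and let $j\ge0$ be the least integer with $4^jd\ge2|S|$. Then $4^jd/16\le|S|\le\beta(r_j)/2$. By Lemma \ref{weights}, and since $(6/5)^8>4$,
\[
\mu(\partial S)\ge\frac1{10}\left(\frac9{10}\right)^j\frac{4^jd/16}{18\cdot3^j}=\frac d{2880}\left(\frac65\right)^j\ge\frac d{2880}\left(\frac{|S|}d\right)^{1/8}.
\]
Thus \ref{P2} holds with $a=1/2880$ and $\alpha=1/8$, and Theorem \ref{general} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{tight} and \ref{unbounded}}\label{Pconstructions}

\subsection{Cliques joined by matchings}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $G$ be the Cartesian product of $K_{d-3}$ and $\mathbb Z^2$, which is a $d$-regular Cayley graph of quadratic growth. Call an edge of $\mathbb Z^2$ \emph{usable} if one of the $d-3$ edges of $G$ above it has both ends in $V_p$. This has probability at most $dp^2$, and these events are independent for vertex-disjoint edges of $\mathbb Z^2$. By considering every second edge, the expected number of paths of $2k$ usable edges starting at a given point is at most $(16dp^2)^k$. If $p<\frac1{4\sqrt d}$, this tends to zero as $k\to\infty$. Then almost surely all components of usable edges are finite, and so are all components of $G[V_p]$.
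\end{proof}

\subsection{A tree with hubs}

\begin{proof}[Proof of Theorem \ref{unbounded}]
For an integer $L\ge1$, let $h(L)$ be the least positive integer such that $\varphi(n)\le\max\{h(L),\frac n{5L}\}$ for all $n$. Choose positive integers $L_1\le L_2\le\cdots$ tending to infinity so slowly that $h_i:=h(L_i)=o(\log i)$.

We build a rooted tree whose levels are divided into consecutive \emph{blocks}. Block $i$ consists of $k_i$ \emph{runs} of $L_i$ levels each. A vertex in the last level of a run has two children, and every other vertex has one child. We choose $k_1,k_2,\dots$ in turn, so large that $k_i\ge3h_i$ and the last level of block $i$ has at most $4^{k_i}$ vertices. In particular, block $i$ has at least $3L_ih_i$ vertices. To obtain $G$, add for every $i$ a set of $h_i$ \emph{hubs}, each adjacent to all the vertices of block $i$.

We first verify the isoperimetric inequality. Let $S$ be finite and non-empty, and let $i$ be the largest index such that $S$ meets block $i$ or its hubs. Let $F$ be the set of tree vertices in $S$, and let $F'\subseteq N(S)$ be the set of their children outside $F$. Counting children shows that at most $|F'|$ vertices of $F$ have two children. From each vertex of $F$, descend within its run until reaching either $F'$ or a vertex of $F$ with two children. Each such vertex is reached at most $L_i$ times, so $|F|\le2L_i|N(S)|$.

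If $S$ contains a hub, then the corresponding block lies in $F\cup N(S)$, a set of size at most $3L_i|N(S)|$. Every block has more vertices than hubs, so $S$ contains at most $3L_i|N(S)|$ hubs. Hence $|S|\le5L_i|N(S)|$. We also have $|N(S)|\ge h_i$. Indeed, either all the hubs of block $i$ lie in $N(S)$, or $S$ contains one of them and then $3L_ih_i\le3L_i|N(S)|$. By the definition of $h_i$, it follows that $|N(S)|\ge\varphi(|S|)$.

Now fix $p<1$. Call block $i$ a \emph{barrier} if $V_p$ contains none of its hubs and no tree path from its first level to its last. The probability that such a path exists is at most $(4p^{L_i})^{k_i}$, which is at most $1/2$ for large $i$. For such $i$, block $i$ is a barrier with probability at least $\frac12(1-p)^{h_i}=i^{-o(1)}$. These events are independent, so almost surely infinitely many blocks are barriers. No path of $G[V_p]$ crosses a barrier, and hence all its components are finite.
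\end{proof}

\section{Concluding Remarks}\label{discussion}

We have shown that the largest possible site threshold of a transitive graph of degree $d$ and superlinear growth has order $d^{-1/2}$, whereas for bond percolation the order is $d^{-1}$ \cite{HST}. In particular, the transitive graphs with $\epsilon\le\ps<1$ have degree $O(\epsilon^{-2})$, and so form a relatively compact family in the local topology. This is what one needs in order to apply locality theorems \cite{EH,TN} to all degrees at once. We have not tried to optimise the constant $C$.

Unlike the bond threshold, the site threshold is not determined up to a constant factor by the degree, and it would be interesting to identify the parameter that governs it. The graph in Theorem \ref{tight} has sets of about $d$ vertices with only $O(d)$ boundary edges. We expect that, up to a logarithmic factor, sets with a small edge boundary are the only obstruction.

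\begin{conjecture}
There is an absolute constant $C$ with the following property. Let $G$ be an infinite connected transitive graph of degree $d$ and superlinear growth, and let $\lambda$ be the minimum of $|\partial S|$ over all finite sets $S$ with $|S|\ge d/2$. Then $\ps(G)\le C(\log d)/\sqrt\lambda$.
\end{conjecture}

Our argument does not reach below $d^{-1/2}$, because the proof of Lemma \ref{routes} uses $\ell^2\ge d$.

\end{document}
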